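# A direct proof of the Character Triple Conjecture for $p$-solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi proved Späth's Character Triple Conjecture, with the Isaacs–Navarro congruence, for $p$-solvable groups. We give a short proof that uses only textbook results. The bijection is written down from an involution on chains, and the block condition follows from one computation with the Brauer homomorphism. Dade's theorem on Clifford theory above the Glauberman correspondence, the deep input of the earlier proof, is proved here by counting Jordan blocks.

## 1. Introduction

All groups are finite and $p$ is a fixed prime. Subscripts on groups denote stabilizers. For $\chi\in\mathrm{Irr}(L)$, write $|L|/\chi(1)=p^{d(\chi)}r(\chi)$ with $p\nmid r(\chi)$, and let $\mathrm{bl}(\chi)$ be the $p$-block of $\chi$.

Let $G\unlhd A$ and let $Z$ be a central $p$-subgroup of $G$. A *chain* of $G$ is a sequence of $p$-subgroups
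$$\sigma=(Z=D_0<D_1<\dots<D_n),\qquad D_i\unlhd D_n .$$
Its *top* is $D_n$ and its *sign* is $(-1)^n$. These are the normal chains of [Ro1, Conjecture 2.2]; other chains are discussed in Section 6. For a block $B$ of $G$, let $\mathcal C^d(B,Z)_\pm$ be the set of pairs $(\sigma,\vartheta)$ such that $\sigma$ has sign $\pm$, $\vartheta\in\mathrm{Irr}(G_\sigma)$, $d(\vartheta)=d$ and $\mathrm{bl}(\vartheta)^G=B$.

We recall Späth's relation [Sp, Definition 3.6]. For $i=1,2$, let $H_i\le A$, let $M_i=H_i\cap G$, and let $\vartheta_i\in\mathrm{Irr}(M_i)$ be $H_i$-invariant. Then $(H_1,M_1,\vartheta_1)\sim_G(H_2,M_2,\vartheta_2)$ means the following.

- **(i)** $GH_1=GH_2=:\Gamma$. We identify $H_i/M_i$ with $\Gamma/G$.
- **(ii)** For $i=1,2$, some defect group of $\mathrm{bl}(\vartheta_i)$ has its centralizer in $\Gamma$ contained in $H_i$.
- **(iii)** There are projective representations $\mathcal P_i$ of $H_i$ associated with $\vartheta_i$ that have the same factor set $\beta$ on $\Gamma/G$ and take the same scalar values on $C_\Gamma(G)$.
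- **(iv)** Let $G\le J\le\Gamma$ and let $\mathcal R$ be an irreducible projective representation of $J/G$ with factor set $\beta^{-1}$. Then the characters $\psi_i=\mathrm{tr}(\mathcal R\otimes\mathcal P_i)$ of $J\cap H_i$ satisfy $\mathrm{bl}(\psi_1)^J=\mathrm{bl}(\psi_2)^J$.

These conditions are unaffected if both triples are conjugated by an element of $A$, or one of them by an element of $G$.

**Theorem.** *Let $G\unlhd A$ with $G$ $p$-solvable. Let $Z$ be a central $p$-subgroup of $G$, let $B$ be a block of $G$ whose defect groups strictly contain $Z$, and let $d\ge0$. There is an $N_A(Z)_B$-equivariant bijection*
$$\Omega:\mathcal C^d(B,Z)_+/G\longrightarrow\mathcal C^d(B,Z)_-/G$$
*such that, whenever $(\sigma,\vartheta)$ and $(\sigma',\vartheta')$ lie in corresponding orbits,*
$$(A_{\sigma,\vartheta},G_\sigma,\vartheta)\sim_G(A_{\sigma',\vartheta'},G_{\sigma'},\vartheta')\qquad\text{and}\qquad r(\vartheta)\equiv\pm r(\vartheta')\pmod p .$$

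The case $Z=O_p(G)$ is Theorems A and B of Rossi [Ro1].

### Previous work

Robinson [Rb] proved Dade's Projective Conjecture for $p$-solvable groups. Glesser [Gl] and Turull [T2] proved refinements of it. Rossi [Ro1] proved the theorem above by following Robinson's analysis of a minimal counterexample. He carries the relation $\sim_G$ separately through the Clifford, Glauberman and Fong correspondences, building on Navarro and Späth [NS]. His later reduction to quasisimple groups [Ro2] also covers $p$-solvable groups, but it uses lemmas of [Ro1] and graded Morita equivalences for extensions of nilpotent blocks.

The proof in [Ro1] quotes the theorem that the Glauberman correspondence preserves Clifford theory. This was announced by Dade [Da] and proved by Puig [Pu] and Turull [T1]; see also [La]. The proofs known to me rely on Dade's classification of endo-permutation modules for abelian $p$-groups.

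### What is new

The statement is Rossi's. The proof is simpler in three ways.

1. Dade's theorem, including the compatibility with the Brauer homomorphism that we need, is proved by linear algebra (Proposition 2). No theory of endo-permutation modules is used. To my knowledge this proof is new.
2. The bijection is constructed directly. There is no minimal counterexample and no passage to a central extension.
3. The relation $\sim_G$ is checked once, from its definition. We need no transfer lemmas for it, not even transitivity. We also need no subpairs, no Harris–Knörr theorem, and no results on block induction under the Fong correspondence. The congruence follows from a degree formula.

Several ingredients have known sources. For an operator group of order $p$, the Glauberman correspondence is given by Tate cohomology; this goes back to Alperin and Dade (see [Co, Theorem 1.4.3]). We apply that construction to a generic element of the group algebra. Step 2 of Proposition 2 gives a short direct proof of a case of the tensor product property of generic Jordan types [FPS], [CFP, Theorem 4.2]. The towers of Section 4 iterate Fong's first reduction [Fo]. Lemma 5 adapts the usual cancellation of chains, as in [KR], to normal chains.

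## 2. Notation and standard facts

Let $\mathcal O$ be the localization of the ring of algebraic integers at a maximal ideal containing $p$, and let $k=\overline{\mathbb F}_p$ be its residue field. The group $U$ of complex roots of unity of $p'$-order maps isomorphically onto $k^\times$.

Factor sets in characteristic zero will take values in roots of unity. Our projective representations then generate finite matrix groups, so we write them over $\mathcal O$ [N1, Theorem 2.7]. If $X$ is such a representation of $L$ and $z\in kL$, then $X(z)$ is defined by reducing $X$ to $k$ and extending linearly.

Let $M\unlhd L$ and let $\theta\in\mathrm{Irr}(M)$ be $L$-invariant. A projective representation $X$ of $L$ is *associated with* $\theta$ if $X|_M$ is a representation affording $\theta$ and the factor set $\alpha$ of $X$ is inflated from $L/M$. Such an $X$ exists. It is unique up to similarity and multiplication by a scalar function on $L/M$. When $M$ is a $p'$-group the same holds over $k$, and we write $e_\theta\in kM$ for the block idempotent of $\theta$.

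For a $p$-subgroup $P$, the map $\mathrm{Br}_P$ deletes from an element of a group algebra over $k$ all terms that do not centralize $P$. It is multiplicative on $P$-invariant elements. A block $B$ has idempotent $e_B$ and central character $\lambda_B$, both over $k$.

Besides the Clifford correspondence, we use the following textbook facts.

**(F1) Clifford** [N2, Theorem 10.11]. With $X$ as above, $\mathcal Q\mapsto\mathrm{tr}(X\otimes\mathcal Q)$ is a bijection from the similarity classes of irreducible projective representations of $L/M$ with factor set $\alpha^{-1}$ onto $\mathrm{Irr}(L\mid\theta)$. Suppose a projective representation of $L$ has factor set $\beta$ inflated from $L/M$ and affords a multiple of $\theta$ on $M$. By Schur's lemma it is similar to $X\otimes\mathcal Q$, where $\mathcal Q$ is a projective representation of $L/M$ with factor set $\alpha^{-1}\beta$.

**(F2) Brauer** [N1, Theorems 4.8, 4.11, 4.14]. A defect group $D$ of a block $B$ of $J$ contains $O_p(J)$, and $\mathrm{Br}_D(e_B)\ne0$. If $P$ is a $p$-subgroup with $PC_J(P)\le L\le N_J(P)$ and $b$ is a block of $L$, then $b^J$ is defined and $\lambda_{b^J}=\lambda_b\circ\mathrm{Br}_P$.

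**(F3) Green** [N1, Theorem 8.11]. If $R/N$ is a $p$-group, then exactly one simple $kR$-module lies over a given $R$-invariant simple $kN$-module, and it extends that module.

**(F4) Hall–Higman.** If $L$ is $p$-solvable and $O_{p'}(L)=1$, then $C_L(O_p(L))\le O_p(L)$.

**(F5) Glauberman** [N2, §2.3]. Let a $p$-group $P$ act on a $p'$-group $N$, and put $C=C_N(P)$. There is a bijection $\mu\mapsto\mu_P$ from the $P$-invariant irreducible characters of $N$ onto $\mathrm{Irr}(C)$. It is determined by $\mu|_C=\epsilon\mu_P+p\Delta$, where $p\nmid\epsilon$ and $\Delta$ is a character or zero. In particular, it commutes with automorphisms of $N\rtimes P$ that preserve $P$.

**Lemma 1.** *In (F5), we have $\mathrm{Br}_P(e_\mu)=e_{\mu_P}$ and $|C|/\mu_P(1)\equiv\pm|N|/\mu(1)\pmod p$.*

*Proof.* Modulo $p$ we have $|N|\equiv|C|$, and $\mu(c)\equiv\epsilon\mu_P(c)$ for $c\in C$. The formula $e_\mu=\frac{\mu(1)}{|N|}\sum_n\mu(n^{-1})n$ therefore gives $\mathrm{Br}_P(e_\mu)=\epsilon^2e_{\mu_P}$. This is a nonzero idempotent, so $\epsilon\equiv\pm1$. Both claims follow. ∎

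## 3. Above the Glauberman correspondence

Let $N$ be a normal $p'$-subgroup of a group $H$, and let $\mu\in\mathrm{Irr}(N)$ be $H$-invariant. Call a projective representation associated with $\mu$ *normalized* if all its determinants lie in $U$. One is obtained by rescaling on each nontrivial coset of $N$. Since $p\nmid\mu(1)$, taking determinants shows that its factor set, and any scalar value it takes, lie in $U$.

**Proposition 2.** *Let $X$ be a normalized projective representation of $H$ associated with $\mu$, with factor set $\alpha$. Let $P\le H$ be a $p$-subgroup. There is a normalized projective representation $X_P$ of $N_H(P)$, associated with $\mu_P$ and with factor set the restriction of $\alpha$, that has the following property:*

$(*)$ *If $z\in kH$ is $P$-invariant and supported on one coset of $N$, and $X(z)=\lambda\cdot1$ with $\lambda\in k$, then $X_P(\mathrm{Br}_P z)=\lambda\cdot1$.*

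*Proof.* Put $L=N_H(P)$, $C=C_N(P)=L\cap N$ and $m=\mu_P(1)$.

It suffices to construct $X_P$ over $k$. Indeed, take any normalized projective representation of $L$ associated with $\mu_P$. Up to similarity, its reduction differs from the one constructed over $k$ by a function $L/C\to k^\times$. Lift this function to $U$ and rescale by it. So from now on we work over $k$, with $X:H\to\mathrm{GL}(V)$.

We may assume that the Frattini subgroup $Q=\Phi(P)$ centralizes $N$. To see this, use induction on $|P|$, the case $P=1$ being trivial. Induction gives $X_Q$. Now apply the special case to $N_H(Q)$, $C_N(Q)$, $X_Q$ and $P$. We have $\mathrm{Br}_P\circ\mathrm{Br}_Q=\mathrm{Br}_P$, so $(\mu_Q)_P=\mu_P$ by Lemma 1, and $(*)$ follows by applying it at each of the two stages.

Thus the elementary abelian group $E=P/\Phi(P)$ acts on $N$. Since $k^\times$ is uniquely $p$-divisible, there is a unique homomorphism $\rho:P\to\mathrm{GL}(V)$ with $\rho(g)\in k^\times X(g)$ for all $g$. By uniqueness,
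$$X(h)\rho(g)X(h)^{-1}=\rho(hgh^{-1})\qquad(h\in L,\ g\in P).\tag{1}$$
The $p$-group $\rho(\Phi(P))$ consists of scalars by Schur's lemma, so it is trivial. Hence $V$ is a $kE$-module via $\rho$, and $X$ induces an isomorphism $kNe_\mu\cong\mathrm{End}_k(V)$ of $kE$-modules under conjugation.

Let $K=k(t_g:g\in E)$ be a field of rational functions in independent variables, and put
$$u=\sum_{g\in E}t_g(g-1)\in KE .$$
Then $u^p=0$. For a finite-dimensional $kE$-module $M$, put $M_K=K\otimes_kM$ and
$$F(M)=\ker(u\mid M_K)\,/\,u^{p-1}M_K .$$
The functor $F$ is $k$-linear, and $\dim_KF(M)$ is the number of Jordan blocks of $u$ on $M_K$ of size less than $p$. Call these blocks *short*. We will find $X_P$ inside $W=F(V)$.

**Step 1: $F$ computes $\mathrm{Br}_P$.** First, $F$ kills modules induced from a proper subgroup $E_0<E$. We may assume $|E:E_0|=p$. The image of $u$ in $K[E/E_0]\cong K[x]/(x^p)$ has zero constant term and nonzero linear term. By Nakayama's lemma, $1,u,\dots,u^{p-1}$ is then a $KE_0$-basis of $KE$. So $u$ has no short blocks on an induced module.

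As a $kE$-module, $kN$ is the direct sum of $kC$, with trivial action, and modules induced from proper subgroups. Hence $F(kN)=KC$, and multiplication by $e_\mu$ induces multiplication by $\mathrm{Br}_P(e_\mu)=e_{\mu_P}$ on it. Therefore
$$\dim_KF(\mathrm{End}_k(V))=\dim_KKCe_{\mu_P}=m^2.\tag{2}$$

Every $P$-invariant $s\in kN$ acts on $W$ through $F(X(s))$. The sum of a nontrivial $E$-orbit on $N$ acts on $V$ as a relative trace from a proper subgroup. Such a map factors through an induced module, so it induces zero on $W$. Thus
$$s\text{ and }\mathrm{Br}_P(s)\text{ act in the same way on }W.\tag{3}$$
Taking $s=e_\mu$ shows that $W$ is a module for $KCe_{\mu_P}\cong\mathrm{Mat}_m(K)$. It is nonzero, because $p\nmid\dim V$.

**Step 2: $W$ is a simple $KC$-module.** We compare two $K$-linear operators on $\mathrm{End}_K(V_K)=K\otimes_k\mathrm{End}_k(V)$:
$$\delta_1(s)=\sum_gt_g(gsg^{-1}-s),\qquad\delta_2(s)=us-su=\sum_gt_g(gs-sg).$$
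By (2), $\delta_1$ has exactly $m^2$ short blocks.

For a monomial $t^a=\prod_gt_g^{a_g}$, put $\pi(a)=\prod_gg^{a_g}\in E$. The monomials with all exponents less than $p$ form a basis of $K$ over $K_0=k(t_g^p:g\in E)$. Since $\pi(a)$ depends only on $a$ modulo $p$, there is a $K_0$-linear bijection $\Theta$ of $\mathrm{End}_K(V_K)$ with
$$\Theta(t^as)=t^a\,s\,\pi(a)\qquad\text{for all }a\text{ and all }s\in\mathrm{End}_k(V).$$
As $E$ is abelian, both $\Theta\delta_1$ and $\delta_2\Theta$ send $t^as$ to $\sum_gt_gt^a(gs-sg)\pi(a)$. So $\delta_1^i$ and $\delta_2^i$ have the same rank over $K_0$, and hence over $K$, for every $i$. It follows that $\delta_2^p=0$ and that $\delta_2$ has exactly $m^2$ short blocks.

Decompose $V_K=\bigoplus_iV_i$ into Jordan blocks for $u$. Each summand $\mathrm{Hom}_K(V_i,V_j)$ of $\mathrm{End}_K(V_K)$ is $\delta_2$-stable. If $V_i$ and $V_j$ are short, this summand has dimension prime to $p$, so it has a short block. Hence $(\dim_KW)^2\le m^2$. By Step 1, we conclude that $W=K\otimes_kW_0$ for a simple $kCe_{\mu_P}$-module $W_0$.

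**Step 3: descent to $k$.** Let $h\in L$ act on $K$ by $t_g\mapsto t_{hgh^{-1}}$. By (1), the semilinear map $h\otimes X(h)$ of $V_K$ commutes with $u$. It induces a semilinear bijection $Y(h)$ of $W$, and
$$Y(h)Y(l)=\alpha(h,l)Y(hl)\qquad(h,l\in L).$$
On $C$, this is the action from Step 1.

By Schur's lemma, the simple $kC$-submodules of $W$ are the spaces $fW_0$, one for each $f\in K^\times/k^\times$. Since $C\unlhd L$, the maps $Y(h)$ permute them. Write $Y(h)W_0=f_hW_0$. Then $f_{hl}=h(f_l)f_h$ in $K^\times/k^\times$.

The group $K^\times/k^\times$ is free abelian on the classes of irreducible polynomials, and $L$ permutes this basis. Let $f=\gcd\{f_l:l\in L\}$, formed by taking the least exponent of each basis element. Then $f=h(f)f_h$, so $Y(h)(fW_0)=fW_0$ for all $h\in L$.

Define $X_P(h)$ to be the restriction of $Y(h)$ to $fW_0$. This is a projective representation over $k$, associated with $\mu_P$, with factor set $\alpha|_{L\times L}$.

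It remains to check $(*)$, and we may assume $z\neq0$. The coset supporting $z$ is $P$-stable and has size prime to $p$, so it contains some $c\in C_H(P)$. Write $z=sc$, where $s\in kN$ is $P$-invariant. Since $c$ acts trivially on $K$, we have $Y(c)=F(X(c))$. By (3),
$$Y(\mathrm{Br}_Pz)=Y(\mathrm{Br}_Ps)\,Y(c)=F(X(s))\,F(X(c))=F(X(z))=\lambda\cdot1.\qquad∎$$

## 4. Towers and chains

We return to the setting of the Theorem. Replacing $A$ by $N_A(Z)$, which contains all chain stabilizers, we assume $Z\unlhd A$.

A *tower* $\tau$ is a sequence $(N_i,\mu_i,T_i)_{i\ge0}$ with $(N_0,\mu_0,T_0)=(1,1,G)$ and
$$N_i=O_{p'}(T_{i-1}),\qquad\mu_i\in\mathrm{Irr}(N_i\mid\mu_{i-1}),\qquad T_i=(T_{i-1})_{\mu_i}.$$
The $N_i$ increase and the $T_i$ decrease, so the sequence is eventually constant. The group $A$ permutes the towers. Given $\tau$, we write
$$(N,\mu,T)\ \text{for its final value},\qquad e=e_\tau=e_\mu,\qquad H=A_\tau .$$
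Then $H\cap G=T$, $N=O_{p'}(T)$ and $Z\le T$. Also, $\mu$ is $H$-invariant.

Since $\mu_{i-1}$ is $N_i$-invariant for each $i$, we have $e=ee_{\mu_i}=e_{\mu_i}e$ for all $i$. At the first place where two distinct towers differ, they have different characters of the same group $N_i$. Hence
$$e_\tau e_{\tau'}=0\qquad(\tau\ne\tau').\tag{4}$$

**Lemma 3.** *Let $\sigma$ be a chain of $G$ with top $P$. Consider the pairs $(\tau,\varphi)$, where $\tau$ is a tower with $P\le T$ and $\varphi\in\mathrm{Irr}(T_\sigma\mid\mu_P)$. The map $(\tau,\varphi)\mapsto\varphi^{G_\sigma}$ induces a bijection from the $G_\sigma$-orbits of such pairs onto $\mathrm{Irr}(G_\sigma)$.*

*Proof.* We prove this for towers truncated at step $i$, by induction on $i$. The case $i=0$ is trivial. Fix the terms up to step $i-1$, with $P\le T_{i-1}$. Then $C_{N_i}(P)$ is normal in $(T_{i-1})_\sigma$. Its irreducible characters are the $\nu_P$, for $P$-invariant $\nu\in\mathrm{Irr}(N_i)$.

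The product $e_\nu e_{\mu_{i-1}}$ is $e_\nu$ if $\nu$ lies over $\mu_{i-1}$, and is $0$ otherwise. Applying $\mathrm{Br}_P$ shows that $\nu$ lies over $\mu_{i-1}$ if and only if $\nu_P$ lies over $(\mu_{i-1})_P$. So the irreducible characters of $C_{N_i}(P)$ over the $(T_{i-1})_\sigma$-invariant character $(\mu_{i-1})_P$ are exactly the $(\mu_i)_P$, for the choices of $\mu_i$ with $P\le T_i$. The stabilizer of $(\mu_i)_P$ in $(T_{i-1})_\sigma$ is $(T_i)_\sigma$. The Clifford correspondence completes the induction step. ∎

Thus the $G$-orbits of pairs $(\sigma,\vartheta)$ with $\vartheta\in\mathrm{Irr}(G_\sigma)$ correspond $A$-equivariantly to the $G$-orbits of triples $(\tau,\sigma,\varphi)$. Call a tower *degenerate* if $T=NZ$.

**Lemma 4.** *If $(\sigma,\vartheta)$ comes from a degenerate tower $\tau$, then $\mathrm{bl}(\vartheta)^G$ has defect group $Z$.*

*Proof.* Here $\sigma=(Z)$, and $\vartheta\in\mathrm{Irr}(G)$ lies over $\mu$. Let $b$ be the sum of the $e_{\tau'}$ over the $G$-orbit of $\tau$. By (4), $b$ is a central idempotent of $kG$ with $be=e$. As $\vartheta$ lies over $\mu$, it follows that $be_{\mathrm{bl}(\vartheta)}=e_{\mathrm{bl}(\vartheta)}$.

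A $p$-subgroup $D>Z$ of $G$ lies in no conjugate of $T$, so it fixes no tower in this orbit. Hence $\mathrm{Br}_D(b)=0$, and so $\mathrm{Br}_D(e_{\mathrm{bl}(\vartheta)})=0$. Now apply (F2). ∎

Fix a nondegenerate tower, and use bars for images in $\bar H=H/N$. Chains of $\bar T$ start at $\bar Z$. By Sylow's theorem, each of them is the image $\bar\sigma$ of a chain $\sigma$ of $T$, unique up to $N$-conjugacy. If $P$ is the top of $\sigma$, the Frattini argument gives
$$H_\sigma/C_N(P)\cong\bar H_{\bar\sigma},\qquad T_\sigma/C_N(P)\cong\bar T_{\bar\sigma}.\tag{5}$$

We have $O_{p'}(\bar T)=1$, and $\bar Z$ is a proper central subgroup of $\bar T$. So (F4) gives $O_p(\bar T)>\bar Z$. This is the only use of $p$-solvability. Define $R$, with $NZ<R\le T$, by letting $\bar R/\bar Z$ be the centre of $O_p(\bar T)/\bar Z$. Then $R\unlhd H$.

**Lemma 5.** *There is an $\bar H$-equivariant, sign-reversing involution on the chains of $\bar T$ that preserves the product of the top with $\bar R$.*

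*Proof.* Given a chain $(D_0<\dots<D_n)$ of $\bar T$, define $S$ by $S/\bar Z=C_{\bar R/\bar Z}(D_n)$. Then $S>\bar Z$. Let $i$ be the largest index with $S\not\le D_i$. If $D_iS$ is a term of the chain, it is $D_{i+1}$, and we delete it. Otherwise we insert $D_iS$ after $D_i$.

Since $[S,D_nS]\le\bar Z$, all terms are normal in $D_nS$, so the result is a chain. The product $D_n\bar R$ is unchanged. This product determines $S$, because $\bar R/\bar Z$ is abelian. So $S$ and $D_i$ are unchanged too, and repeating the operation restores the original chain. The construction commutes with $\bar H$. ∎

## 5. Proof of the Theorem

### The bijection

Choose one nondegenerate tower $\tau$ in each $A$-orbit. For each, choose a normalized projective representation $X$ of $H$ associated with $\mu$, with factor set $\alpha$. Then choose one chain $\sigma$ in each $H$-orbit of chains of $T$ of sign $+$. Let $\sigma'$ be a chain of $T$ that lifts the partner of $\bar\sigma$ in Lemma 5. The chains $\sigma'$ form a set of representatives for the $H$-orbits of sign $-$.

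Let $P$ and $P'$ be the tops of $\sigma$ and $\sigma'$. By Lemma 5,
$$\bar H_{\bar\sigma}=\bar H_{\bar\sigma'},\qquad\bar T_{\bar\sigma}=\bar T_{\bar\sigma'},\qquad\bar P\bar R=\bar P'\bar R.\tag{6}$$
Take $X_P$ and $X_{P'}$ from Proposition 2. By (F1), (5) and (6), we have a bijection
$$\mathrm{Irr}(T_\sigma\mid\mu_P)\to\mathrm{Irr}(T_{\sigma'}\mid\mu_{P'}),\qquad\varphi=\mathrm{tr}(X_P\otimes\mathcal Q)\ \longmapsto\ \varphi'=\mathrm{tr}(X_{P'}\otimes\mathcal Q).\tag{7}$$
Here $\mathcal Q$ runs over the irreducible projective representations of $\bar T_{\bar\sigma}$ with factor set $\alpha^{-1}$.

This bijection is $\bar H_{\bar\sigma}$-equivariant. Indeed, on either side, conjugation by $h\in\bar H_{\bar\sigma}$ replaces $\mathcal Q$ by
$$x\mapsto\alpha(hxh^{-1},h)\,\alpha(h,x)^{-1}\mathcal Q(hxh^{-1}).$$

The $G$-orbits of $(\tau,\sigma)$ and $(\tau,\sigma')$ have the same stabilizer $GH_\sigma=GH_{\sigma'}$ in $A$. So the equivariance of (7) shows that
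$$(\tau,\sigma,\varphi)^a\longmapsto(\tau,\sigma',\varphi')^a\qquad(a\in A)$$
is well defined and bijective on $G$-orbits. Put $\vartheta=\varphi^{G_\sigma}$ and $\vartheta'=(\varphi')^{G_{\sigma'}}$. By Lemma 3, we obtain an $A$-equivariant bijection
$$\Omega:(\sigma,\vartheta)^a\longmapsto(\sigma',\vartheta')^a$$
between the $G$-orbits of pairs of sign $+$ and of sign $-$ that come from nondegenerate towers.

We now check that $d(\vartheta)=d(\vartheta')$, that $r(\vartheta)\equiv\pm r(\vartheta')$, and that (i)–(iv) hold. This will prove the Theorem. Indeed, (iv) with $J=G$ shows that $\Omega$ preserves the induced block, and by Lemma 4 every pair belonging to $B$ comes from a nondegenerate tower.

### Defects and residues

We have
$$\frac{|G_\sigma|}{\vartheta(1)}=\frac{|T_\sigma|}{\varphi(1)}=\frac{|C_N(P)|}{\mu_P(1)}\cdot\frac{|\bar T_{\bar\sigma}|}{\deg\mathcal Q}.$$
The second factor is the same for $\vartheta'$. The first is prime to $p$, and is congruent to $\pm|N|/\mu(1)$ by Lemma 1. Hence $d(\vartheta)=d(\vartheta')$ and $r(\vartheta)\equiv\pm r(\vartheta')\pmod p$.

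### Conditions (i) and (ii)

Put $I=H_{\sigma,\varphi}$ and $I'=H_{\sigma',\varphi'}$. The equivariance of (7) gives $\bar I=\bar I'$, so $\Gamma:=GI=GI'$. By Lemma 3,
$$A_{\sigma,\vartheta}=G_\sigma I=\Gamma_\sigma,\qquad A_{\sigma',\vartheta'}=G_{\sigma'}I'=\Gamma_{\sigma'}.$$
This proves (i). It also gives $H\cap\Gamma_\sigma=T_\sigma I=I$.

Since $P\unlhd G_\sigma$, every defect group $D$ of $\mathrm{bl}(\vartheta)$ contains $P$. Thus $C_\Gamma(D)\le C_\Gamma(P)\le\Gamma_\sigma$. The same holds for $\sigma'$, which proves (ii).

### Condition (iii)

Take a projective representation of $I$ associated with $\varphi$, and view its factor set $\beta$ as a factor set of $\Gamma/G\cong I/T_\sigma$. By (F1), we may write it as $X_P\otimes\mathcal Q$, where $\mathcal Q$ is now defined on all of $\bar I$ and has factor set $\alpha^{-1}\beta$. Then $X_{P'}\otimes\mathcal Q$ is a projective representation of $I'$ associated with $\varphi'$, again with factor set $\beta$.

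Inducing modules over the $\beta$-twisted group algebras, define
$$\mathcal P=\mathrm{Ind}_I^{\Gamma_\sigma}(X_P\otimes\mathcal Q),\qquad\mathcal P'=\mathrm{Ind}_{I'}^{\Gamma_{\sigma'}}(X_{P'}\otimes\mathcal Q).$$
Both have factor set $\beta$. Since $\Gamma_\sigma=G_\sigma I$ and $G_\sigma\cap I=T_\sigma$, the restriction of $\mathcal P$ to $G_\sigma$ affords $\varphi^{G_\sigma}$. So $\mathcal P$ is associated with $\vartheta$, and likewise $\mathcal P'$ with $\vartheta'$.

Let $c\in C_\Gamma(G)$. Then $c\in I\cap I'$, and $X(c)$, $X_P(c)$ and $X_{P'}(c)$ are scalars in $U$. By $(*)$ with $z=c$, these scalars agree in $k$, so they are equal. The scalars $\mathcal P(c)$ and $\mathcal P'(c)$ can be read off on the inducing modules, where $c$ acts as $X_P(c)\otimes\mathcal Q(\bar c)$ and $X_{P'}(c)\otimes\mathcal Q(\bar c)$. So they are equal too. This proves (iii).

### Condition (iv)

Let $z\in k\Gamma$ be $G$-invariant and supported on one coset of $G$. Then $\mathrm{Br}_P(z)$ is a linear combination of $G_\sigma$-orbit sums in $\Gamma_\sigma$. By Schur's lemma in characteristic zero, $\mathcal P(\mathrm{Br}_Pz)$ is therefore a scalar $\omega(z)\in k$. Define $\omega'(z)$ in the same way from $\mathcal P'$ and $P'$.

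**Claim.** $\omega(z)=\omega'(z)$.

*Proof.* By (4), $eae=0$ for $a\in A\setminus H$. Hence $ze=eze$ is a $T$-invariant element of $kH$. Write
$$ze=\sum_{x\in\bar H}z_x,$$
where $z_x$ is supported on the coset $x$ of $N$. Each $z_x=z_xe$ commutes with $N$, so $X(z_x)=\lambda_x\cdot1$ for some $\lambda_x\in k$. Split $ze=y+w$, where $y$ is the sum of the $z_x$ with $x\in C_{\bar H}(\bar R)$. Both $y$ and $w$ are $T$-invariant.

We first show that $w$ is nilpotent. By (F3), $kRe=kNe+\mathrm{rad}(kR)e$. So each $z_x$ commutes with $R$ modulo the nilpotent ideal $\mathrm{rad}(kR)\,kH$ of $kH$. The cosets $x$ that contribute to $w$ fall into $R$-orbits of length divisible by $p$. Hence $w$ lies in this ideal.

By Lemma 1, $\mathrm{Br}_P(e)$ acts as the identity under $X_P\otimes\mathcal Q$. So $\omega(z)$ is the scalar by which
$$\mathrm{Br}_P(z)\,\mathrm{Br}_P(e)=\mathrm{Br}_P(y)+\mathrm{Br}_P(w)$$
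acts on the reduction of the inducing module. Both summands are supported in $H\cap C_\Gamma(P)\le I$.

The element $\mathrm{Br}_P(w)$ is nilpotent. It is supported on one coset of $G$, so twisting by $\beta$ changes its powers only by scalars. It therefore acts nilpotently. Thus $\omega(z)$ is the only eigenvalue of $(X_P\otimes\mathcal Q)(\mathrm{Br}_Py)$.

If $x$ does not centralize $\bar P$, then $\mathrm{Br}_P(z_x)=0$. If it does, then $z_x$ is $P$-invariant, and $(*)$ gives $X_P(\mathrm{Br}_Pz_x)=\lambda_x\cdot1$. Therefore, over $k$,
$$(X_P\otimes\mathcal Q)(\mathrm{Br}_Py)=1\otimes\sum_{x\in C_{\bar I}(\bar P\bar R)}\lambda_x\,\mathcal Q(x).$$
By (6), the same calculation for $P'$ produces the same sum. This proves the Claim. ∎

Now let $J$ and $\mathcal R$ be as in (iv), and put $\psi=\mathrm{tr}(\mathcal R\otimes\mathcal P)\in\mathrm{Irr}(J_\sigma)$ and $\psi'=\mathrm{tr}(\mathcal R\otimes\mathcal P')\in\mathrm{Irr}(J_{\sigma'})$. Let $v$ be central in $kJ$, and decompose it along the cosets of $G$ as $v=\sum_{a\in J/G}v_a$. Each $v_a$ is $G$-invariant. By (F2),
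$$\lambda_{\mathrm{bl}(\psi)^J}(v)\cdot1=(\mathcal R\otimes\mathcal P)(\mathrm{Br}_Pv)=\Big(\sum_{a\in J/G}\omega(v_a)\,\mathcal R(a)\Big)\otimes1 .$$
The same formula holds for $\psi'$, with $\omega'$ in place of $\omega$. By the Claim, the two induced blocks have the same central character, so they are equal. This proves (iv), and the Theorem. ∎

## 6. A remark on non-normal chains

Suppose we drop the requirement $D_i\unlhd D_n$ from the definition of a chain. The same proof then gives every conclusion except (ii). The only other use of normality was the formula $\lambda_{b^J}=\lambda_b\circ\mathrm{Br}_P$ for blocks $b$ of $J_\sigma$. For an arbitrary chain, pass from $J$ to $J_\sigma$ by taking the normalizers of $D_n,D_{n-1},\dots,D_0$ in turn. The formula follows by applying (F2) at each step.

Condition (ii) concerns each triple separately, and it can fail for a non-normal chain whatever bijection is chosen. For example, let $p=2$, let $D$ be dihedral of order $8$, and let $A=G=(C_3\times C_3^2)\rtimes D$. Here $D$ acts faithfully on $C_3^2$, and acts on $C_3$ with kernel a four-group $V$. Then $O_2(G)=1$. Take $s\in V$ not central in $D$, and $\sigma=(1<\langle s\rangle<D)$. Then $G_\sigma=V$, whose only block induces to the principal block of $G$, but $C_G(V)\not\le V$. So with $\sim_G$ defined as above, the theorem must be stated for normal chains, as it is in [Ro1, Conjecture 2.2].
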